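\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\title{Bridge position for arbitrary symplectic surfaces in Weinstein domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aranda, Cahn, Roy and Zhang put positive ascending surfaces in 4-dimensional Weinstein domains in bridge position with respect to bisections with divides, and asked whether this can be done for all symplectic surfaces. We show that it can, after a Weinstein homotopy, whenever the domain embeds in a closed symplectic 4-manifold away from a symplectic surface of nonnegative square and positive Chern number.

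We also show that the answer is negative in general and that the bound on the Chern number is sharp. All symplectic surfaces in all Weinstein fillings of the Boothby--Wang bundle of genus $g$ and Euler number $-e$ admit a bridge position if and only if $e\geq 2g-1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bridge position reduces a surface in a 4-manifold to a finite diagram. For Weinstein domains, the natural ambient decompositions are the multisections with divides of Islambouli--Starkston \cite{IS}. Aranda--Cahn--Roy--Zhang \cite[Thm.~1.1]{ACRZ} proved that every \emph{positive ascending} surface has a bridge position with respect to a bisection with divides. They asked whether every symplectic surface has one \cite[Question~1.2]{ACRZ}, and conjectured that every symplectic surface is positive ascending up to symplectic isotopy and Weinstein homotopy \cite[Conj.~3.13]{ACRZ}.

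We remove the ascending hypothesis for a large class of domains, and we show that it cannot be removed for all of them. Throughout, Weinstein domains are connected and 4-dimensional. A \emph{symplectic surface} in such a domain is compact and properly embedded, and its oriented boundary is a positively transverse link.

\begin{definition}\label{def:adj}
A Weinstein domain $W$ is of \emph{adjunction type} if it embeds symplectically in a closed connected symplectic 4-manifold $X$ such that $X\setminus W$ contains a closed connected symplectic surface $D$ with $D\cdot D\geq\max\{0,2g(D)-1\}$. Equivalently, $D\cdot D\geq0$ and $c_1(X)\cdot D>0$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $(W,\lambda_0,\rho_0)$ be a Weinstein domain of adjunction type, and let $S_0\subset W$ be any symplectic surface. There are a Weinstein homotopy $(\lambda_t,\rho_t)$ and an isotopy $S_t$ of symplectic surfaces in $(W,\lambda_t)$ such that $S_1$ is positive ascending for $(\lambda_1,\rho_1)$. Consequently $S_1$ can be isotoped into bridge position with respect to a bisection with divides.
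\end{theorem}

When a surface can be brought into bridge position in this way, we say that it \emph{admits a bridge position}.

\subsection{Scientific context}
In the 4-ball, symplectic surfaces are understood through the work of Rudolph \cite{Ru} and Boileau--Orevkov \cite{BO}. Hayden \cite{Hay} showed that complex curves in any Stein domain are positive ascending. The widest class of domains for which the question of \cite{ACRZ} had been answered consists of those supported by planar nearly Lefschetz fibrations \cite[Cor.~1.5]{ACRZ}; this rests on work of Breen--Roy--Wang \cite{BRW}. The latter authors also ask whether the exterior of every symplectic surface in a Stein domain is Stein \cite[Question~1.1]{BRW}.

Definition~\ref{def:adj} is modeled on the adjunction caps of Li--Mak--Yasui \cite{LMY}, except that we require $D$ to be symplectic. Mark--Tosun \cite{MT} show that, after a deformation, a Weinstein domain in a closed integral symplectic manifold misses a Donaldson divisor. This is a further source of examples when $c_1(X)\cdot[\omega]>0$, although we do not use it.

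\subsection{Main results}
For $e\geq1$, let $Y_{g,e}$ be the circle bundle of Euler number $-e$ over a closed surface of genus $g$, with its Boothby--Wang contact structure.

\begin{corollary}\label{cor:ex}
Every symplectic surface admits a bridge position in each of the following domains:
\begin{enumerate}
\item a Weinstein domain that embeds symplectically in $\R^4$;
\item the Stein domain of $X\setminus A$, where $A$ is an effective ample divisor on a smooth projective surface and $K_X\cdot A<0$, for example the complement of any curve in $\C\mathrm{P}^2$;
\item a Weinstein filling of a spinal open book with planar pages;
\item a Weinstein filling of $Y_{g,e}$ with $e\geq2g-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
We exhibit $D$. In (1), take the line at infinity in a large $\C\mathrm{P}^2$. In (2), take a smooth member of $|kA|$ close to $kA$, for large $k$. In (3), there is a cap containing a symplectic sphere of square zero \cite[Thm.~5.1]{LVW}. In (4), cap with a disk bundle and take its zero section.
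\end{proof}

Case (3) contains the planar nearly Lefschetz fibrations. No domain in case (4) with $g\geq1$ belongs to case (3). Indeed, $Y_{g,e}$ has a strong filling containing a closed symplectic surface of genus $g$, and in a closed symplectic 4-manifold such a surface meets every symplectic sphere of square zero.

For $g\geq1$, let $W_{g,e}$ be the Stein filling of $Y_{g,e}$ obtained by removing a neighborhood of an ample section from a ruled surface (Sec.~\ref{sec:bundles}). It is diffeomorphic to the disk bundle of Euler number $-e$.

\begin{theorem}\label{thm:neg}
Let $W$ be either
\begin{enumerate}
\item[(a)] the domain $W_{g,e}$ with $1\leq e\leq2g-2$, or
\item[(b)] any Weinstein filling of $Y_{g,e}$ with $g\geq6e$.
\end{enumerate}
Then $W$ contains a symplectic surface $S$, connected in case (a), with the following properties. The pair $(W,S)$ is not diffeomorphic to any pair in bridge position with respect to a multisection with divides, with any number of sectors. The exterior of $S$ is not homotopy equivalent to a 2-complex.
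\end{theorem}

Positive ascending surfaces and complex curves have bridge positions, so $S$ is not even smoothly equivalent to either. This disproves \cite[Conj.~3.12 and~3.13]{ACRZ}. It also answers \cite[Question~1.2]{ACRZ} and \cite[Question~1.1]{BRW} in the negative. Corollary~\ref{cor:ex}(4) and Theorem~\ref{thm:neg}(a) together give the exact threshold.

\begin{corollary}\label{cor:iff}
Let $g\geq0$ and $e\geq1$. Every symplectic surface in every Weinstein filling of $Y_{g,e}$ admits a bridge position if and only if $e\geq2g-1$.
\end{corollary}

For another illustration, the Milnor fiber of $x^k+y^k+z^k$ fills $Y_{(k-1)(k-2)/2,\,k}$. All of its symplectic surfaces admit a bridge position when $k\leq3$, and some do not when $k\geq15$.

To prove Theorem~\ref{thm:main}, we make $S_0$ pseudoholomorphic and find a strictly plurisubharmonic function for the same almost complex structure. The only obstruction is a local maximum set in the sense of S{\l}odkowski \cite{Sl}. This is a Hahn--Banach argument of a kind that goes back to Sullivan \cite{Su}; see Sibony \cite{Si} for complex manifolds, and Diederich--Sukhov \cite{DS} for the almost complex Levi problem. We then show that deformations of $D$ can never touch a local maximum set, yet pass through every point. For the second fact we intersect the moving curve with $D$ and work modulo 2 on one component of the moduli space. Related counts appear in recent work on the symplectic isotopy problem \cite{Iso}.

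The surfaces in Theorem~\ref{thm:neg} have branched covers with disconnected boundary. Fillings with disconnected boundary were discovered by McDuff \cite{Mc}. Our construction is also related to the sections of positive square in surface bundles studied by Baykur--Korkmaz--Monden \cite{BKM}.

\section{Background on symplectic surfaces and convex functions}

\subsection{Surfaces in Weinstein domains}
We follow \cite{CE} for Liouville and Weinstein homotopies. We use two results from that book.
\begin{itemize}
\item Every Weinstein structure is Weinstein homotopic to one that comes from a Stein structure \cite[Thm.~13.5]{CE}.
\item For a homotopy $\lambda_s$ of Liouville domains, there is a diffeotopy $h_s$ of the completion such that $h_s^*\lambda_s-\lambda_0$ is exact and compactly supported \cite[Prop.~11.8]{CE}.
\end{itemize}
By the second result and the Liouville flow, a rescaling of $(W,d\lambda_1)$ embeds in $(W,d\lambda_0)$. Hence adjunction type is invariant under homotopy.

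Write $\omega=d\lambda$ and $\xi=\ker\lambda|_{\partial W}$. Let $\J(W)$ be the space of $\omega$-tame almost complex structures on $W$ that preserve $\xi$. The tame complex structures on a symplectic vector space form a contractible space, as do those preserving a given symplectic plane. Thus $\J(W)$ is contractible.

\begin{lemma}\label{lem:move}
Let $S$ be a symplectic surface in a Liouville domain $(W,\lambda)$.
\begin{enumerate}
\item After an isotopy through symplectic surfaces, $S$ is tangent to the Liouville field near $\partial W$ and is $J$-holomorphic for some $J\in\J(W)$.
\item Every Liouville homotopy $\lambda_s$ starting at $\lambda$ is covered by an isotopy $S_s$ of symplectic surfaces in $(W,\lambda_s)$ starting at $S$. The same holds in compact families.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In a collar $([-\epsilon,0]\times\partial W,\exp(t)\alpha)$, the surface is the trace of transverse links $K_t(\theta)$. It is symplectic exactly when
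\[
\alpha(\partial_\theta K)+d\alpha(\partial_tK,\partial_\theta K)>0 .
\]
Replacing $K_t$ by $K_{\tau(t)}$ multiplies the second term by $\tau'$. The first term is positive, so the inequality persists if $0\leq\tau'\leq1+\eta$ with $\eta$ small. Deform $\tau$ linearly from the identity to such a function that equals $t$ near $-\epsilon$ and vanishes near $0$.

Now choose a vector field $T$ on $\partial W$ that is tangent to $\partial S$ and has $\alpha(T)=1$. Along $\partial W$, let $J$ be compatible with $d\alpha$ on $\xi$ and set $J\partial_t=\delta T$. This is tame for small $\delta>0$ and preserves $TS$. By contractibility, $J$ extends over $S$ preserving $TS$, and then over $W$.

(2) Make $S$ tangent to the Liouville field as in (1), extend it by a cylinder to the completion, and apply $h_s$. The result is invariant under the Liouville flow of $\lambda_s$ outside a compact set. Flow it backwards for a fixed large time and intersect with $W$. At $s=0$ this surface is symplectically isotopic to $S$. Since being symplectic is an open condition, that isotopy can be inserted near $s=0$. Each step works with parameters.
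\end{proof}

Recall from \cite{Hay,ACRZ} that $S\subset(W,\lambda,\rho)$ is \emph{positive ascending} if it misses the critical points of $\rho$, the function $\rho|_S$ is Morse, its regular levels are positively transverse links, and at each of its critical points $TS$ is the positively oriented contact plane.

\begin{theorem}[{\cite[Thms.~1.1 and~6.4]{ACRZ}}]\label{thm:acrz}
Up to a Weinstein homotopy that orders the critical points, a positive ascending surface in $(W,\lambda,\rho)$ can be isotoped through positive ascending surfaces into bridge position with respect to a bisection with divides obtained from $\rho$.
\end{theorem}

\subsection{Local maximum sets}
Let $(X,J)$ be an almost complex 4-manifold with a Hermitian metric. For a smooth function $h$ and a tangent vector $a$, put
\[
L_h(a)=-d(dh\circ J)(a,Ja),\qquad |\partial h(a)|^2=dh(a)^2+dh(Ja)^2 .
\]
We call $h$ \emph{$J$-convex} if $L_h$ is positive definite. Every $a$ is the derivative $u_s(0)$ of a small $J$-holomorphic disk $u(s+it)$, and then $L_h(a)=\Delta(h\circ u)(0)$. In particular
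\begin{equation}\label{eq:chain}
L_{\chi\circ h}=\chi'L_h+\chi''|\partial h|^2 .
\end{equation}
A \emph{local maximum set} is a nonempty compact set $Z$ such that, if $h$ is $J$-convex near $z\in Z$, then $h|_Z$ does not have a local maximum at $z$.

\begin{lemma}\label{lem:HB}
\begin{enumerate}
\item If a compact set $K\subset X$ contains no local maximum set, then there is a $J$-convex function on a neighborhood of $K$.
\item Let $Z$ be a local maximum set. If $h|_Z$ has a local maximum at $y$ and $dh_y\neq0$, then $L_h\leq0$ on the complex line contained in $\ker dh_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose there is no such function. Consider continuous functions on the unit sphere bundle of $TX|_K$. The linear space of all $L_\psi$ misses the open cone of positive functions. By Hahn--Banach, there is a probability measure $\mu$ on this bundle with $\int L_\psi\,d\mu=0$ for all $\psi$. We claim that the projection $Z\subset K$ of its support is a local maximum set.

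Let $h$ be $J$-convex near $z\in Z$, with $h|_Z$ locally maximal at $z$. Subtract a constant and a small multiple of $\dist(\cdot,z)^2$. We may then assume that $h$ is $J$-convex on a closed ball $B$ about $z$, that $h(z)=0$, and that $h<-2\eta<0$ on $Z\cap\partial B$. Choose a smooth convex $\chi$ that vanishes on $(-\infty,-\eta]$ and has $\chi'>0$ elsewhere. Near $Z$, the extension of $\chi\circ h|_B$ by zero agrees with a smooth function $\psi$. By \eqref{eq:chain}, $L_\psi\geq0$ over $Z$ and $L_\psi>0$ near $z$. Hence $\int L_\psi\,d\mu>0$, a contradiction.

(2) Otherwise $L_h$ is positive definite on that line. Then $\exp(Ah)$ is $J$-convex near $y$ for large $A$, by \eqref{eq:chain}.
\end{proof}

\section{Pseudoholomorphic curves and local maximum sets}\label{sec:curves}

Let $W$, $X$ and $D$ be as in Definition~\ref{def:adj}, and let $J$ be a tame almost complex structure on $X$. A \emph{curve} is the image of a nonconstant $J$-holomorphic map from a closed connected Riemann surface. By Stokes' theorem, no curve lies in $W$. We use generic transversality, Gromov compactness, positivity of intersections and the adjunction formula as presented in \cite{We}.

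\subsection{A continuity principle}
The next result is an almost complex version of the classical continuity principle. Its proof doubles the variables, as in the theory of viscosity solutions. This gives estimates that do not involve the curvature of the curves, so singular limits are allowed.

\begin{proposition}\label{prop:cont}
Let $Z\subset W$ be a local maximum set. Suppose that embedded curves $C_k$ miss $Z$ and converge in the Hausdorff metric to a finite union $C$ of curves. Then $C$ misses $Z$.
\end{proposition}

\begin{proof}
Suppose that $K=C\cap Z$ is nonempty.

\emph{Step 1: a convex function near $K$.} Suppose that $Z'\subset K$ is a local maximum set. Let $C^\circ$ be the smooth part of $C$, which is the complement of a finite set. We claim that $Z'\cap C^\circ$ is open in $C^\circ$. If it is not, some holomorphic coordinate disk in $C^\circ$ contains a point $\zeta_0\notin Z'$ with a nearest point $\zeta_1\in Z'$ in the interior of the disk. The function $|\zeta-\zeta_0|^{-2}$ is strictly subharmonic and is locally maximal on $Z'$ at $\zeta_1$. Extend it smoothly to $X$ near $\zeta_1$ and add a large multiple of $\dist(\cdot,C)^2$. The result is $J$-convex near $\zeta_1$, a contradiction.

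Thus $Z'$ is finite or contains a curve. A local maximum set has no isolated point, and $W$ contains no curve. So there is no such $Z'$, and Lemma~\ref{lem:HB}(1) gives a $J$-convex function $\psi$ on a compact neighborhood $U$ of $K$.

Step 3 will produce a constant $c_0$ that depends only on $J$ and the metric. We may assume that
\begin{equation}\label{eq:psi}
L_\psi(a)>c_0(1+|\partial\psi(a)|)\qquad\text{for } a\in TX|_U \text{ with } \tfrac12\leq|a|\leq3 .
\end{equation}
Indeed, for large $B$ the quantity $L_\psi+B|\partial\psi|^2-c_0|\partial\psi|\geq L_\psi-c_0^2/4B$ is positive on these vectors. By \eqref{eq:chain}, the function $A\exp(B\psi)$ then satisfies \eqref{eq:psi} for large $A$.

\emph{Step 2: an extremal pair.} Put $r=\dist^2$ and
\[
\Psi(x,y)=\psi(x)-\log r(x,y).
\]
Let $(x,y)$ maximize $\Psi$ on $(C_k\cap U)\times Z$, and put $\delta=\dist(x,y)>0$. As $k\to\infty$ the maximum tends to infinity, so $\delta\to0$ and $x$ accumulates only on $K$. For large $k$, therefore, $x$ is interior to $U$.

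Take unitary normal coordinates in $\C^2$ with $y=0$ and $x=(0,\delta)$. Then $J(0)=i$, and
\[
r(x',y')=G_{x',y'}(x'-y',x'-y'),
\]
where $G$ is a family of symmetric bilinear forms with uniform $C^2$ bounds and $G_{0,0}$ is Euclidean. The implied constants below depend only on $J$ and the metric, although how large $k$ must be depends on $\psi$.

For $a\in T_xC_k$, maximality gives $d_xr(a)=\delta^2d\psi(a)$, and likewise for $Ja$. We also have
\[
d_xr(a)=2\delta\operatorname{Re}a_2+O(\delta^2|a|),\qquad d_xr(Ja)=-2\delta\operatorname{Im}a_2+O(\delta^2|a|).
\]
Hence $a_2=O(\delta(|a|+|\partial\psi(a)|))$. In the same way, vectors $b$ in the complex line $\ell\subset\ker d_yr$ satisfy $b_2=O(\delta|b|)$. For large $k$ we can therefore choose $a=(1,a_2)\in T_xC_k$ and $b=(1,b_2)\in\ell$, both of Euclidean length at most $2$. The number $c=a_2-b_2$ satisfies
\begin{equation}\label{eq:c}
|c|/\delta=O(1+|\partial\psi(a)|).
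\end{equation}

\emph{Step 3: the Laplacian.} Let $u$ be a local holomorphic parametrization of $C_k$ with $u(0)=x$ and $u_s(0)=a$. Let $v$ be a $J$-holomorphic disk with $v(0)=y$ and $v_s(0)=b$. Differentiating $u_t=J(u)u_s$ gives
\[
\Delta u=(\partial_{u_t}J)u_s+J(\partial_{u_s}J)u_s ,
\]
and the same formula holds for $v$. So $\Delta u$ and $\Delta v$ are bounded at the origin, and there $w=u-v$ satisfies
\[
w=(0,\delta),\qquad w_s=(0,c),\qquad w_t=(0,ic)+O(\delta),\qquad \Delta w=O(\delta+|c|).
\]
For $R=r(u,v)=G_{u,v}(w,w)$ we obtain, at the origin,
\[
R=\delta^2,\qquad |\nabla R|^2=4\delta^2|c|^2+O(\delta^3|c|+\delta^4),\qquad \Delta R=4|c|^2+O(\delta|c|+\delta^2).
\]
The leading terms cancel in $\Delta\log R=\Delta R/R-|\nabla R|^2/R^2$, leaving $O(1+|c|/\delta)$. By \eqref{eq:c}, this is at most $c_0(1+|\partial\psi(a)|)$ for a constant $c_0$ as promised. Now \eqref{eq:psi} gives $\Delta(\Psi(u,v))(0)>0$.

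Let $p$ be a smooth local left inverse of $v$, and put $h(y')=\Psi(u(p(y')),y')$. Then $h|_Z$ has a local maximum at $y$. Since $d_x\Psi$ vanishes on $T_xC_k$, we have $dh_y=-d_yr/r\neq0$. Finally, $L_h(b)=\Delta(\Psi(u,v))(0)>0$. This contradicts Lemma~\ref{lem:HB}(2).
\end{proof}

\subsection{Curves through every point}\label{sec:sweep}
Let $g$ be the genus of $D$ and put $e=D\cdot D$. We may assume that $e\geq2g$. Indeed, if $e=2g-1$, take a push-off that meets $D$ positively in $e$ points and resolve these points. The result is a connected symplectic surface of genus $2e$ and square $4e$. Put
\[
n=e+1-g>g .
\]

Given any tame $J$ on $W$, we extend it to $X$ as follows. On a small closed tubular neighborhood $\nu$ of $D$, let $J$ be the complex structure of a holomorphic line bundle $N\to D$. On $X\setminus(W\cup\nu)$, choose $J$ tame and generic. Since no curve lies in $W$, every simple curve not contained in $\nu$ is regular. A curve in $\nu$ whose area is at most that of $D$ is a holomorphic section of $N$. Such a curve is also regular, because $H^1(D,N)=0$.

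Let $\M$ be the connected component containing $D$ of the space of embedded curves. It is a manifold of dimension $2n$, and near $D$ it is an open subset of $H^0(D,N)\cong\C^n$. Let $\Mb$ be its closure in the weak topology on currents. By Gromov compactness, $\Mb$ is a compact metrizable space. Its elements are the image cycles of stable maps of genus $g$, and convergence in $\Mb$ implies Hausdorff convergence of supports. A stable map of genus $g$ whose image cycle is an embedded curve of genus $g$ is an embedding. Therefore $\M$ is open in $\Mb$, carries its manifold topology, and contains every embedded curve in $\Mb$.

The following dimension count is standard; compare \cite{Ta}. Cohomology is \v{C}ech cohomology with coefficients in $\mathbb{Z}/2$.

\begin{lemma}\label{lem:dim}
The map $\mathbb{Z}/2=H^{2n}_c(\M)\to H^{2n}(\Mb)$ is injective.
\end{lemma}

\begin{proof}
Put $k(A)=(A^2+c_1(A))/2$. By adjunction, a regular simple curve in class $A$ moves in a manifold of dimension at most $2k(A)$, and at most $2k(A)-2$ if it is not embedded. In particular $k(A)\geq0$. Since also $c_1(A)\leq A^2+2$, a regular curve of negative square has $A^2=-1$, $c_1(A)=1$ and $k(A)=0$.

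Write a cycle in $\Mb$ as $A+\sum l_jE_j$, where $A=\sum m_iA_i$, the curves $A_i$ and $E_j$ are distinct, $A_i^2\geq0$, and $E_j^2=-1$. Positivity of intersections gives $D\cdot E_j\geq0$ and $D\cdot A\geq A^2$. Hence
\[
n=k(D)\geq k(A)+\tfrac12\sum l_j ,\qquad k(A)\geq\sum m_ik(A_i)+\sum_{i<j}m_im_jA_i\cdot A_j .
\]
The support is connected, so $\sum k(A_i)\leq n-1$ unless the cycle is $m_1A_1$. In that case $c_1(A_1)>0$, so $k(A_1)>0$, and the same bound holds unless $m_1=1$. If $m_1=1$ and the cycle is not in $\M$, then $A_1$ is not embedded.

It follows that the compact set $\Mb\setminus\M$ is covered by countably many embedded compact cubes of dimension at most $2n-2$. By the sum theorem \cite{HW}, its covering dimension is at most $2n-2$. Thus $H^{2n-1}(\Mb\setminus\M)=0$, and the lemma follows from the exact sequence of the pair.
\end{proof}

\begin{proposition}\label{prop:sweep}
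Every point of $X$ lies on a cycle in $\Mb$.
\end{proposition}

\begin{proof}
Suppose that every cycle in $\Mb$ misses a point $z$. Fix $p\in D$. Let $\mathcal{P}\to\Pic^e(D)\times D$ be a Poincar\'e line bundle that is trivial on $\Pic^e(D)\times\{p\}$. Since $e\geq2g-1$, its spaces of sections over $D$ form a complex vector bundle $V\to\Pic^e(D)$ of rank $n$. Taking divisors identifies the space of lines in $V$ with $\Sym^eD$.

By area, a cycle $C\in\Mb\setminus\{D\}$ does not contain $D$. It therefore cuts out an effective divisor $\Phi(C)\in\Sym^eD$. Conservation of local intersection numbers shows that $\Phi$ is continuous. We will use $z$ to choose a nonzero vector in each line $\Phi(C)$, continuously in $C$.

\emph{Step 1: a phase for each cycle.} Choose an open ball in $X$ containing $p$ and $z$, and collapse its complement to get a smooth map $X\to S^4$. Compose with stereographic projection from the image of $z$. This gives $\kappa:X\setminus\{z\}\to\R^4$, which embeds a small ball $B$ about $p$ and has $\kappa^{-1}(\kappa(B))=B$.

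For $C\in\Mb$ and $x\in B\setminus C$, project the cycle $\kappa_*C$ radially from $\kappa(x)$ to $S^3$, normalized to have volume $1$. The projection bounds an integral 3-chain, whose volume $\Omega$ is well defined modulo $\mathbb{Z}$. Put $\theta_C(x)=\exp(2\pi i\Omega)$.

Locally in $(C,x)$, we can compute $\Omega$ by integrating over $C$ the pullback of a primitive of the volume form on $S^3$ minus a point. So $\theta$ is jointly continuous. The winding number of $\theta_C$ along a loop in $B\setminus C$ is the Gauss linking integral. With the appropriate orientation of $S^3$, it equals the intersection number of $C$ with a disk in $B$ bounded by the loop.

\emph{Step 2: a lift to $V$.} Let $O\subset D\cap B$ be an open disk about $p$. Trivialize $\mathcal{P}$ continuously over $\Pic^e(D)\times O$. Pick distinct points $x_0,\dots,x_e\in O$. The open sets $\{C:x_j\notin C\}$ cover $\Mb\setminus\{D\}$; let $\{\phi_j\}$ be a subordinate partition of unity.

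Let $s$ be a nonzero vector in the line $\Phi(C)$, so that $s$ is a section with divisor $C\cap D$. The maps $s$ and $\theta_C$ from $O\setminus C$ to $\C^*$ have the same winding numbers. Hence $s/\theta_C$ has a continuous argument, which is unique up to $2\pi\mathbb{Z}$ because $O\setminus C$ is connected. The number
\[
\tau(C,s)=\exp\Big(i\sum_j\phi_j(C)\,\arg(s/\theta_C)(x_j)\Big)
\]
is therefore well defined. It is continuous in $(C,s)$, and $\tau(C,\zeta s)=\zeta|\zeta|^{-1}\tau(C,s)$ for $\zeta\in\C^*$. Fix metrics on $V$ and $\Mb$. Let $s_C$ be the unique vector in $\Phi(C)$ with $\tau(C,s_C)=1$ and with norm $\dist(C,D)$.

If $C$ is the graph of a small section $\sigma\in H^0(D,N)$, then $\Phi(C)$ is the line spanned by $\sigma$ in the fixed fiber $V_{[N]}\cong H^0(D,N)$. Setting $s_D=0\in V_{[N]}$ thus gives a continuous map $s:\Mb\to V$. It meets the zero section only at $D$.

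\emph{Step 3: the local degree.} Near $D$ the map has the form $\sigma\mapsto h(\sigma)\sigma$, where $h$ maps a punctured ball in $\C^n$ to $\C^*$. If $n\geq2$, then $h$ is null-homotopic, so the local degree is $1$.

If $n=1$, then $g=e=0$, the nearby curves are $C_\sigma=D\times\{\sigma\}$, and the phase of $s_{C_\sigma}$ is $\theta_{C_\sigma}(x_0,0)$. Consider the function $(\sigma,w)\mapsto\theta_{C_\sigma}(x_0,w)$ on pairs of distinct points in a small disk. This space is homotopy equivalent to a circle through $\arg(w-\sigma)$. The function has degree $1$ in $w$, and hence in $\sigma$. So the local degree is again $1$.

The Thom class of $V$ therefore pulls back to the generator of $H^{2n}_c$ of a small ball about $D$ in $\M$. By Lemma~\ref{lem:dim}, its image in $H^{2n}(\Mb)$ is nonzero. But this image is pulled back from $H^{2n}(V)=H^{2n}(\Pic^e(D))$, which vanishes because $n>g$. This is a contradiction.
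\end{proof}

\section{Proof of the main theorem}

\begin{proposition}\label{prop:convex}
Let $W$ be of adjunction type and let $J\in\J(W)$. There is a $J$-convex function $\rho:W\to(-\infty,0]$ with $\partial W=\rho^{-1}(0)$ as a regular level.
\end{proposition}

\begin{proof}
Extend $J$ to $X$ as in Section~\ref{sec:sweep}, and suppose that $W$ contains a local maximum set $Z$. The curves in $\M$ that miss $Z$ form an open set containing $D$. This set is closed by Proposition~\ref{prop:cont}, so it is all of $\M$. By Proposition~\ref{prop:cont} again, every cycle in $\Mb$ misses $Z$. This contradicts Proposition~\ref{prop:sweep}. Lemma~\ref{lem:HB}(1) now gives a $J$-convex function $\psi$ on $W$, which we may take to be negative.

Let $\phi\leq0$ be a defining function for $\partial W$. Since $J$ is tame and preserves $\xi$, the form $-d\phi\circ J$ restricts to a positive multiple of $\lambda$ on $\partial W$. Hence $L_\phi>0$ on $\xi$. After replacing $\phi$ by $\exp(B\phi)-1$ for large $B$, it is $J$-convex on a collar. For large $A$ we have $A\phi<\psi$ near the inner boundary of the collar, while $A\phi>\psi$ near $\partial W$. Let $\rho$ be a regularized maximum of $\psi$ and $A\phi$ on the collar, and let $\rho=\psi$ elsewhere. Restricting to $J$-holomorphic disks shows that $\rho$ is $J$-convex.
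\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After a Weinstein homotopy, we may assume that $\lambda_0=-d\rho_0\circ J_0$ for a Stein structure $(J_0,\rho_0)$ with $\rho_0|_{\partial W}=0$. We carry the surface along by Lemma~\ref{lem:move}(2). By Lemma~\ref{lem:move}(1), we may then assume that the surface, now called $S$, is holomorphic for some $J_1\in\J(W)$. Join $J_0$ to $J_1$ by a path $J_t$ in $\J(W)$.

For each $t$, the functions in Proposition~\ref{prop:convex} form a nonempty convex set, and each of them also works for nearby $t$. A partition of unity in $t$ gives a smooth family $\rho_t$ of such functions starting at $\rho_0$. After a small perturbation, the $\rho_t$ have only Morse and birth--death critical points, $\rho_1$ and $\rho_1|_S$ are Morse, and $S$ misses the critical points of $\rho_1$.

Put $\lambda_t=-d\rho_t\circ J_t$. Then $d\lambda_t$ tames $J_t$, so it is symplectic. Its Liouville field $v_t$ satisfies
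\[
d\rho_t(v_t)=\lambda_t(J_tv_t)=d\lambda_t(v_t,J_tv_t)\geq c\,(|v_t|^2+|d\rho_t|^2)
\]
for some $c>0$, because $|v_t|$ and $|d\rho_t|$ are comparable. So $(\lambda_t,\rho_t)$ is a Weinstein homotopy.

We check that $S$ is positive ascending for $(\lambda_1,\rho_1)$. A positive tangent vector to a regular level of $\rho_1|_S$ has the form $J_1a$ with $a\in TS$ and $d\rho_1(a)>0$. Then $\lambda_1(J_1a)=d\rho_1(a)>0$. At a critical point of $\rho_1|_S$, the plane $TS$ is the complex line in $\ker d\rho_1$ with its complex orientation. This is the positively oriented contact plane.

It remains to find the isotopy. The forms $(1-s)\lambda_0+s\lambda_t$, for $s,t\in[0,1]$, all define Liouville domain structures: their differentials tame $J_t$, and on $\partial W$ they are positive multiples of $\lambda_0$. They give a homotopy, relative to endpoints, between the path $\lambda_t$ and the straight segment from $\lambda_0$ to $\lambda_1$. Along that segment $S$ stays symplectic, since it is $J_1$-holomorphic. By the lifting property in Lemma~\ref{lem:move}(2), the path $\lambda_t$ is therefore covered by symplectic surfaces $S_t$ that start and end at $S$. The last assertion of the theorem follows from Theorem~\ref{thm:acrz}.
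\end{proof}

\section{Branched covers}

We now prove Theorem~\ref{thm:neg}. In this section a \emph{cover} is a 3-fold branched cover in which meridians of the branch set act by transpositions.

We use the theorem of L\"uroth and Clebsch in the following form; see \cite{BE}.
\begin{itemize}
\item[(LC)] Suppose two connected covers of a disk are trivial over the boundary and have equally many branch points. Then every orientation-preserving isomorphism between them over the boundary extends over the disk.
\end{itemize}
The induced bijection of branch points can be prescribed. Indeed, for the labels $(12),\dots,(12),(23),(23)$, each standard half-twist or its cube preserves the labels, and these braids induce all permutations of the points.

\subsection{An obstruction to bridge position}
Call a cover of $W$ \emph{split} if it is connected and some component of its boundary maps diffeomorphically onto $\partial W$.

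\begin{lemma}\label{lem:split}
If $S$ is the branch set of a split cover of $W$, then $(W,S)$ is not diffeomorphic to a pair in bridge position, and the exterior of $S$ is not homotopy equivalent to a 2-complex.
\end{lemma}

\begin{proof}
The preimage of $W\setminus S$ is connected and that of $\partial W\setminus S$ is not. So $\pi_1(\partial W\setminus S)\to\pi_1(W\setminus S)$ is not surjective.

Suppose that $S$ is in bridge position \cite[Sec.~4.2]{ACRZ}. Then $W$ is a union of 1-handlebodies $W_i$, each meeting $S$ in boundary-parallel disks. We have $\partial W_i=H_i\cup H_{i+1}$, where the handlebodies $H_i$ meet $S$ in trivial tangles and have a common boundary $\Sigma_0\subset\partial W$. The group $\pi_1(\Sigma_0\setminus S)$ surjects onto each $\pi_1(H_i\setminus S)$. By van Kampen's theorem it surjects onto $\pi_1(\partial W_i\setminus S)$, and hence onto $\pi_1(W_i\setminus S)$. By van Kampen's theorem again, it surjects onto $\pi_1(W\setminus S)$. This is a contradiction.

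Let $E$ be the exterior of $S$ and let $\widetilde E$ be its unbranched 3-fold cover. The distinguished boundary component gives a section over $E\cap\partial W$. The unramified sheet gives a section over the normal circle bundle of $S$. The two agree on their overlap. Thus $\widetilde E$ is connected and has disconnected boundary, so $H_3(\widetilde E)\neq0$.
\end{proof}

\subsection{Disk bundles}\label{sec:bundles}
Let $\Sigma$ be a Riemann surface of genus $g\geq1$. Take a nonsplit extension $0\to\mathcal O\to\mathcal E\to\mathcal L\to0$, where $\mathcal L$ is a line bundle of degree $e\geq1$. Every quotient bundle of $\mathcal E$ has positive degree, so $\mathcal E$ is ample \cite{Har}. The ruled surface $\pi:X=\mathbb{P}(\mathcal E)\to\Sigma$ therefore has an ample section $D=\mathbb{P}(\mathcal L)$ of square $e$.

Write $D=s^{-1}(0)$, and give $\mathcal O(D)$ a metric whose curvature is a K\"ahler form $\omega_0$ dual to $D$. For small $\epsilon$, set
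\[
W_{g,e}=\{|s|\geq\epsilon\}.
\]
This is a Stein filling of $Y_{g,e}$, with symplectic form $\omega_0$ and with potential a multiple of $-\log|s|$. By Lemma~\ref{lem:move}(2), we are free to decrease $\epsilon$.

\begin{proof}[Proof of Theorem~\ref{thm:neg}(a)]
\emph{Step 1: a cover of the sphere.} Let $\Gamma$ be the group of rotations of the Riemann sphere generated by $w\mapsto-w$ and $w\mapsto1/w$. Its quotient map $u=w^2+w^{-2}$ sends the unit circle onto $[-2,2]$. Take a cover of the $u$-sphere that is branched at three finite points off $[-2,2]$, labeled $(12),(12),(23)$, and at $\infty$, labeled $(23)$. Its normalized pullback is a cover $q:F\to S^2$, branched over a set $P$ of twelve points. Write $q^{-1}(P)=P'\sqcup P''$, where $P''$ is the set of ramification points.

An \emph{equator} is a parametrized loop in $F\setminus q^{-1}(P)$ that projects to an embedded circle such that $q$ is trivial over the circle, and each side of the circle contains six points of $P$ and has connected preimage. The reverse of an equator is an equator. Each lift of the unit circle is a $\Gamma$-invariant equator.

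Let $\mathcal G$ be the group of diffeomorphisms of $F$ that cover orientation-preserving diffeomorphisms of $(S^2,P)$ which are isometric near $P$. It contains $\Gamma$. By (LC), applied to both sides of the circle, $\mathcal G$ acts transitively on equators.

\emph{Step 2: blocks.} A \emph{block} is a flat $F$-bundle with holonomy in $\mathcal G$ over a compact oriented surface, trivialized over the boundary, together with a section. We require that the section miss $P''$, meet $P'$ positively and transversely, and restrict to an equator on each boundary circle. By transitivity, any two boundary circles of blocks can be glued to give a block. We need two basic blocks.

\emph{The pants block.} By (LC), there are disjoint disks $U_1,U_2,U_3\subset S^2$, each with labels $(12)^2(23)^2$, such that $q$ is trivial over the complementary pair of pants $Q$. Lift $Q$ to sheet 1. By (LC) again, the eight points outside $U_i$ can be labeled $(23)^2(12)^2(23)^4$. Enlarge $U_i$ to a disk $V_i$ that contains the first two of them. We may choose these two points to lie in $U_2$ when $i=1$.

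The annulus $A_i=V_i\setminus\operatorname{int}U_i$ lifts to sheet 1. The lift contains two points of $P'$ and none of $P''$, and its outer boundary is an equator. Since $Q$ and $A_i$ lie on the same side of $\partial U_i$, the abstract union $(-Q)\cup A_1\cup A_2\cup A_3$ is an oriented pair of pants. It maps to $F$ with folds along the circles $\partial U_i$, and the map preserves orientation on each $A_i$. Its graph, smoothed along the folds, is a block with trivial holonomy that meets $P'$ six times.

\emph{The torus block.} Over a one-holed torus, take the two generators of $\Gamma$ as holonomy. They act on an invariant equator $\R/\mathbb{Z}$ by $t\mapsto t+\frac12$ and $t\mapsto-t$. The commutator of these two maps of $\R$ is translation by $1$. So a section of the associated flat $\R$-bundle projects to a section that stays in the equator and winds once around it along the boundary. After a homotopy near the boundary, this is a block that misses $P'$.

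Take $e$ pants blocks, and also one torus block if $e$ is odd. Glue the first two boundary circles of one pants block to each other. The resulting holonomy can induce any permutation of $P$ that takes $P\cap V_1$ to $P\setminus V_2$. These two sets are different, so we can choose a 12-cycle. Glue the remaining circles in pairs so that the base is closed and connected. Its genus is $\lceil e/2\rceil+1\leq g$. Raise the genus to $g$ by adding handles over which the bundle is trivial and the section is constant.

We obtain a flat $F$-bundle $\widetilde X\to\Sigma$. It covers a flat sphere bundle $X$, and the branch set is the connected horizontal surface $\overline S$ swept out by $P$. The section projects to a section $D$ of $X$ that meets $\overline S$ positively and transversely in $6e$ points. Since the section misses $P''$, a neighborhood of it maps diffeomorphically onto a neighborhood of $D$.

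\emph{Step 3: the symplectic form.} Place equal nonnegative radial bump 2-forms about the points of $P$, with total integral $1$. If their supports are small, they define a closed form $\beta$ on $X$ that is dual to $[\overline S]/12$, satisfies $\beta\wedge\beta=0$, and is nonnegative on $D$. Let $f$ be the fiber class. From $\overline S\cdot\overline S=0$, $\overline S\cdot f=12$ and $\overline S\cdot D=6e$ we obtain
\[
D\cdot D=e,\qquad [\overline S]/12=[D]-\tfrac e2f .
\]
An oriented sphere bundle with a section is determined by the square of the section. We may therefore identify $(X,D,\pi)$ with the ruled surface above.

Let $\sigma$ be an area form on $\Sigma$ of total area $1$. The forms $\omega_0+K\pi^*\sigma$ are K\"ahler for $K\geq0$. Fix $K$ so large that this form is positive on the horizontal planes of the flat structure. Then $\beta\wedge(\omega_0+K\pi^*\sigma)\geq0$. Hence $\omega_0+K\pi^*\sigma+t\beta$ is symplectic, and positive on $D$ and on $\overline S$, for every $t\geq0$. At $t=2K/e$ its class is $(1+t)[\omega_0]$. Dividing by $1+t$ gives a form $\omega_1$ cohomologous to $\omega_0$.

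We now use a theorem of McDuff--Opshtein \cite[Thm.~1.2.12 and Cor.~1.2.13]{MO}. If two cohomologous symplectic forms on a ruled 4-manifold are joined by symplectic forms that are nondegenerate on an embedded surface $D$, then one is carried to the other by an isotopy preserving $D$. After this isotopy, $\overline S$ is $\omega_0$-symplectic and still meets $D$ positively and transversely.

Put $S=\overline S\cap W_{g,e}$. Near a point of $\overline S\cap D$, let $w$ be a holomorphic defining function for $D$. It is an oriented coordinate on $\overline S$, and the Liouville form is $-\frac1{2\pi}d\arg w$ plus a smooth form. The oriented boundary of $S$ runs clockwise around $w=0$, so it is positively transverse for small $\epsilon$. The restriction of $\widetilde X$ to $W_{g,e}$ is a split cover, and Lemma~\ref{lem:split} applies.
\end{proof}

\subsection{Arbitrary fillings}
For part (b), we build the surface inside the symplectization of $Y_{g,e}$.

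\begin{proof}[Proof of Theorem~\ref{thm:neg}(b)]
\emph{Step 1: a braid factorization.} In a disk, take disjoint subdisks $U_1,U_2,V_1,V_2,V_3$. Consider the cover that has three numbered sheets outside them, four branch points labeled $(12)$ in each $U_j$, and two branch points labeled $(23)$ in each $V_i$. Mark a further point $x\in V_1$ and its lift $\tilde x$ on sheet 1. Let $\mathcal B\subset B_{15}$ be the group of braids that lift to diffeomorphisms fixing $\tilde x$ and the boundary. Call an element of $\mathcal B$ \emph{positive} if it is a product of elements of the following two kinds:
\begin{itemize}
\item the half-twist along an arc between branch points whose preimage contains a circle;
\item the squared half-twist along an arc from $x$ to a branch point whose lift from $\tilde x$ ends at an unramified point.
\end{itemize}
Positivity is preserved by conjugation in $\mathcal B$.

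For disjoint disks $A$ and $B$ joined by an arc, let $A\natural B$ be a neighborhood of their union with the arc. Let $T(A,B)$ be the braid that slides $A$ once counterclockwise around $B$ without rotating it. The full twist $\Theta\in B_{15}$ is a product of the full twists of the five subdisks and ten braids $T(A,B)$, one for each pair. Apart from the six braids $T(V_i,U_j)$, these factors are supported in disks whose labels all agree, and they are positive.

We claim that $T(V_i,U_j)$ is a positive element times a commutator in $\mathcal B$. Write $V=V_i$. Let $G$ be the sum of a disk $V_k$ with $k\notin\{1,i\}$ and a disk around two of the branch points of $U_{3-j}$. It has labels $(12)^2(23)^2$. By (LC), the disk $U_j\natural G$ can also be written as $Z\natural G'$, where $Z$ has labels $(23)^4$ and $G'$ has the same labels as $G$. Sliding $V$ around this disk gives
\[
T(V,U_j)\,T(V,G)=T(V,Z)\,T(V,G').
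\]
The braid $T(V,Z)$ is positive. So it suffices to show that $T(V,G)$ and $T(V,G')$ are conjugate in $\mathcal B$.

There is an isomorphism between the covers over $V\natural G$ and $V\natural G'$ that is the identity over $V$ and takes $G$ to $G'$. We extend it over the complementary annuli. Both annuli contain the unused pair labeled $(12)$ and the unused pair labeled $(23)$, so both have monodromy group $S_3$. Fill their inner boundaries with unbranched disks and apply (LC). Then slide the added disk so that it and its three lifts match as prescribed. If $x\notin V$, finally slide $x$ so that $\tilde x$ is fixed. This gives the conjugating element and proves the claim.

Hence, for $g\geq6e$, we can write
\[
\Theta^e=m\prod_{i=1}^g[a_i,b_i],\qquad\text{with $m$ positive and } a_i,b_i\in\mathcal B .
\]

\emph{Step 2: the surface.} This relation is the braid monodromy of a configuration $\overline S\cup D$ in the disk bundle of degree $e$ over $\Sigma$, where the strand $x$ traces out the zero section $D$. Each factor of the first kind gives a branch point of $\overline S\to\Sigma$, modeled on $w^2=z$. Each factor of the second kind gives a positive transverse intersection of $\overline S$ with $D$.

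Since all the braids lie in $\mathcal B$, the cover of the fiber extends to a connected cover of the disk bundle branched along $\overline S$. It is trivial over the boundary circle bundle. The point $\tilde x$ traces out a lift of $D$ that misses the ramification locus.

Let $\alpha$ be the Boothby--Wang form on the unit circle bundle. It restricts to $-d\theta$ on the fibers, and $d\alpha$ is the pullback of an area form. Let $r$ be the fiber radius, and consider the symplectic form
\[
d\big((1-\epsilon r^2)\alpha\big)=d\alpha-\epsilon\,d(r^2\alpha).
\]
On $\overline S$, the first term is positive except at the branch points of $\overline S\to\Sigma$. At those points $\overline S$ is positively tangent to a fiber, so the second term is positive near them. Hence $\overline S$ is symplectic for small $\epsilon>0$.

The region $\{r\geq r_0\}$ is a piece of the symplectization of $Y_{g,e}$, with convex boundary $\{r=r_0\}$. For small $r_0$, the part of $\overline S$ in this region has positively transverse boundary, as in case (a), and it misses the concave boundary. Use Lemma~\ref{lem:move}(1) to extend it upwards by a cylinder.

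Now let $W$ be any Weinstein filling of $Y_{g,e}$. The Liouville flow identifies the complement of its skeleton with a negative half of the symplectization. Translate the surface far enough down that it is a cylinder near and above $\partial W$, and let $S$ be its intersection with $W$. The cover is trivial below $S$, so it extends over $W$. The extension is split, and Lemma~\ref{lem:split} applies.
\end{proof}

\section{Questions and future directions}

Corollary~\ref{cor:iff} is a statement about all fillings of a given contact manifold. We have not found a necessary and sufficient condition on an individual domain. For Boothby--Wang boundaries, what remains is the following.

\begin{question}
Suppose that $e/2+1\leq g<6e$. Does every Weinstein filling of $Y_{g,e}$ contain a symplectic surface that admits no bridge position?
\end{question}

Lemma~\ref{lem:split} obstructs a given surface, and says nothing about other surfaces with the same boundary.

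\begin{question}
If a transverse link bounds a symplectic surface in a Weinstein domain, does it bound one that admits a bridge position?
\end{question}

\end{document}
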